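\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb{F}}}
\def\D{{\mathbb{D}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\def\Y{{\mathcal{Y}}}
\def\E{{\mathcal{E}}}

\begin{document}
\title[Smoothings with constant plurigenera]{$\Q$-Gorenstein smoothings of surfaces with constant plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Urz\'ua on $\Q$-Gorenstein smoothings of projective surfaces with Wahl singularities: if the general fiber and a resolution of the special fiber have the same plurigenera, then flips, divisorial contractions and blow-ups turn the smoothing into a smooth deformation. The proof uses no classification of degenerations and computes no flip.
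\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A W-surface is a one-parameter $\Q$-Gorenstein smoothing of a projective surface whose singular points are Wahl singularities. Such families occur at the boundary of the moduli space of surfaces of general type \cite{KSB88} and among the degenerations of $\P^2$ \cite{Man91,HP10}. They are preserved by the steps of the minimal model program (MMP) \cite{HTU17}. The main theorem of Urz\'ua's paper \cite[Thm.3.4, Cor.3.5]{Urz16a} concerns W-surfaces whose fibers are birational or, more generally, have the same plurigenera. It asserts that they can all be built from smooth deformations by $3$-fold birational operations. We reprove it here as Theorem \ref{main}.

Urz\'ua runs the MMP and treats its three possible ends with three outside results. For minimal models he uses Kawamata's strict inequality of plurigenera \cite[Lemma 2.4]{Kaw92}. For fibrations over a curve he uses the list of singular fibers of Hacking and Prokhorov \cite[Prop.7.4]{HP10}. For degenerations of $\P^2$, which are the hard case, he starts from Manetti's structure theorem \cite[Thm.18]{Man91}, blows up a section, and follows four curves through a sequence of explicit flips. Urz\'ua and Z\'u\~niga \cite{UZ23} later computed that sequence for the toric degenerations of $\P^2$ in terms of Markov numbers. We know of no other proof of the theorem.

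We keep Urz\'ua's plan and his choice of blow-up, but we need neither those three results nor the explicit form of the flips. In \S\ref{s1} we treat minimal models by the Hodge index theorem and by deforming one elliptic curve, and fibrations by adding up self-intersections. In \S\ref{s2} we treat $\P^2$ with two observations. The ten anticanonical sections produce a curve with which the MMP can start after the blow-up. The sign of a single intersection number then forces every step to be a flip, so that the MMP cannot return to Picard number one.

Several ideas come from elsewhere. The statement of Lemma \ref{nef} is a weak form of Kawamata's lemma. Lemma \ref{ruling} is a small part of Manetti's description, and the use of anticanonical sections to control a ruling goes back to him; see \cite[Thm.11]{Man91}. Sums of self-intersections over Wahl chains and fibers are compared in \cite{UZ25}. The sign argument is an instance of the two-ray game of the Sarkisov program \cite{Cor95}.

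\subsection*{Notation} We work over $\C$. The disk $\D$ has coordinate $t$ and is shrunk whenever necessary. We write $\rho$ for the Picard number, $P_m$ for the plurigenera, $\equiv$ for numerical equivalence, and $\F_d$ for the Hirzebruch surfaces. We use the classical theory of smooth compact surfaces \cite{BHPV04} freely.

\tableofcontents

\section{W-surfaces and the ends of their MMP} \label{s1}

A \emph{Wahl singularity} is a cyclic quotient singularity $\frac{1}{n^2}(1,na-1)$ with $0<a<n$ coprime. Its minimal resolution is a chain $[b_1,\ldots,b_r]$ of smooth rational curves of self-intersections $-b_i\leq -2$. All these chains arise from $[4]$ by reversals and the move $[b_1,\ldots,b_r]\mapsto[b_1+1,b_2,\ldots,b_r,2]$ \cite[Prop.3.11]{KSB88}. Hence
\begin{equation}\label{sum}
\textstyle\sum_i (b_i-3)=1.
\end{equation}

\begin{definition}[\cite{Urz16a}]
Let $\X\to\D$ be a proper flat map from a normal complex $3$-fold with $K_{\X}$ $\Q$-Cartier. Suppose that the fibers $X_t$, $t\neq0$, are smooth, and that the fiber $X$ over $0$ is a normal projective surface with at most Wahl singularities. We call $X$, together with this family, a \emph{W-surface}. It is \emph{smooth} if $X$ is.
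\end{definition}

The fibers $X_t$ are not assumed projective. Throughout, $\pi\colon S\to X$ is the minimal resolution, and
$$\pi^*K_X=K_S+\Delta .$$
The support of $\Delta$ is the whole exceptional locus, and its coefficients lie in $(0,1)$. The numbers $P_m(X_t)$ do not depend on $t\neq0$ \cite{Ii70}. We say that $X$ has \emph{constant plurigenera} if $P_m(S)=P_m(X_t)$ for $m\gg0$.

The $3$-fold $\X$ is terminal and $\Q$-factorial \cite[Cor.3.6]{KSB88}, \cite[\S2.1]{HTU17}. We have $K_{X_t}^2=K_X^2$ and $\chi(\O_{X_t})=\chi(\O_X)=\chi(\O_S)$. Also $\chi_{\rm top}(X_t)=\chi_{\rm top}(X)$, because the Milnor numbers vanish. Finally,
\begin{equation}\label{anti}
h^0(S,-K_S)\geq h^0(X,-K_X)\geq h^0(X_t,-K_{X_t}).
\end{equation}
The first inequality holds because $G\in|{-K_X}|$ gives $\pi^*G+\Delta\in|{-K_S}|$. The second is semicontinuity for the reflexive sheaf $\O_{\X}(-K_{\X})$, whose restriction to $X$ embeds in $\O_X(-K_X)$.

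Call an irreducible curve $C\subset X$ a \emph{Mori curve} if $C^2<0$ and $K_X\cdot C<0$. We recall the two operations that it can define; see \cite{Mor88}, \cite[\S11, Thm.13.5]{KM92}, \cite[Thm.5.3]{HTU17}, and the summary in \cite[\S2]{Urz16b}. The contraction $X\to Y$ of $C$ extends to a contraction $\X\to\Y$ over $\D$, of one of the following types.

\smallskip
\textbf{(W-blow-down)} The exceptional locus is a prime divisor, which meets $X$ only along $C$ and meets $X_t$ in a $(-1)$-curve. Then $Y$ is a W-surface, and $\rho(Y)=\rho(X)-1$. The inverse operation is a \emph{W-blow-up}. An example is the blow-up of a section of $\X\to\D$ through a smooth point of $X$.

\smallskip
\textbf{(W-flip)} The exceptional locus is $C$. Then the flip $\X^+\to\Y$ exists and gives a W-surface $X^+$ with $\rho(X^+)=\rho(X)$. Its exceptional locus is an irreducible curve $C^+\subset X^+$ with $(C^+)^2<0$ and $K_{X^+}\cdot C^+>0$. The inverse operation is an \emph{anti-W-flip}.

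\smallskip
Both operations preserve the birational types of the special and general fibers. Every sequence of them is finite, because W-blow-downs lower $\rho$ and terminal $3$-fold flips terminate \cite[Thm.6.17]{KM98}. We also recall that flips reverse signs: if $\E$ is a divisor on $\X$ with proper transform $\E^+$, then
\begin{equation}\label{sign}
\E\cdot C>0\quad\Longrightarrow\quad \E^+\cdot C^+<0 .
\end{equation}
Indeed, take $c>0$ with $(\E+cK_{\X})\cdot C=0$. Line bundles near $C$ are determined by their degree \cite[\S1]{Mor88}, so $\E+cK_{\X}$ is the pull-back of a $\Q$-Cartier $\Q$-divisor on $\Y$. Hence $(\E^++cK_{\X^+})\cdot C^+=0$.

\begin{lemma}\label{nef}
A W-surface $X$ with constant plurigenera and $K_X$ nef is smooth.
\end{lemma}

\begin{proof}
Suppose that $\Delta\neq0$. Put $L=\pi^*K_X$, and let $\kappa$ be the common Kodaira dimension of $S$ and $X_t$.

Assume first that $\kappa=-\infty$. If $S$ were ruled over a curve of positive genus, then $\Delta$ would be vertical and $L$ would have degree $-2$ on the fibers. So $S$ is rational. As $P_2(X_t)=0$, Riemann--Roch on $X_t$ and \eqref{anti} give $h^0(X,-K_X)\geq1+K_X^2\geq1$. Since $K_X$ is nef, this forces $K_X\sim0$. Then $\Delta$ is integral, a contradiction.

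Now assume that $\kappa\geq0$. Let $P$ be the pull-back to $S$ of the canonical divisor of its minimal model. Then $P$ is nef, and $L=P+D$ with $D\geq\Delta$. We have $P_m(S)=\frac12P^2m^2+O(m)$, while Riemann--Roch gives $P_m(X_t)\geq\frac12L^2m^2+O(m)$. Therefore
$$0\geq L^2-P^2=L\cdot D+P\cdot D .$$
Both terms on the right are nonnegative, so $L\cdot D=P\cdot D=D^2=0$. As $D$ is effective and nonzero, the Hodge index theorem gives $P^2=0$. Hence $\kappa\leq1$ and $K_{X_t}^2=L^2=0$, so $X_t$ is minimal. Moreover, $D$ is not $\pi$-exceptional, since $D^2=0$. Thus, for $H$ ample on $X$,
\begin{equation}\label{strict}
K_X\cdot H>P\cdot\pi^*H .
\end{equation}
By properness, $c_1(H)$ extends to a class $h\in H^2(\X,\Q)$ after shrinking $\D$. The fibers are homologous in $\X$, so $K_X\cdot H=K_{X_t}\cdot h$. If $\kappa=0$, then $K_{X_t}$ and $P$ are torsion, which contradicts \eqref{strict}.

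Let $\kappa=1$, and let $F$ and $F_t$ be general fibers of the elliptic fibrations of $S$ and $X_t$. The canonical bundle formula \cite[V.12]{BHPV04} gives $P=\lambda F$ and $K_{X_t}=\lambda F_t$ in rational cohomology, with the same $\lambda=\lim P_m/m>0$. In particular $D\cdot F=L\cdot F=0$, so $F$ lies in the smooth locus of $X$ and $K_X\cdot F=0$. It is enough to show that $F$ and $F_t$ are homologous in $\X$, for then both sides of \eqref{strict} equal $\lambda F\cdot H$.

Choose $m$ such that $mK_{\X}$ is Cartier and $P_m(X_t)\geq2$. The direct image of $\O_{\X}(mK_{\X})$ on $\D$ is free of rank at least $2$. Two members $s_0,s_1$ of a basis stay linearly independent on $X$, because a section vanishing on $X$ is divisible by $t$. Their zeros miss a general $F$, since $K_X\cdot F=0$. So $\varphi=s_1/s_0$ is holomorphic near $F$ in $\X$, and $\varphi|_X$ comes from a nonconstant function on the base of the elliptic fibration. For general $F$, the map $(\varphi,t)$ is therefore a submersion along $F$, and $F$ is a connected component of one of its fibers. By Ehresmann's theorem, each nearby $X_t$ contains a one-parameter family of disjoint smooth elliptic curves homologous to $F$. By adjunction they are orthogonal to $K_{X_t}=\lambda F_t$, so the general one is a general fiber of $X_t$.
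\end{proof}

\begin{proposition}\label{ends}
Let $X$ be a W-surface with constant plurigenera and no Mori curve. Then either $X$ is smooth, or $\rho(X)=1$ and $-K_X$ is ample.
\end{proposition}

\begin{proof}
The cone and contraction theorems \cite[Thm.3.7]{KM98}, applied to $X$, leave three cases.

\textbf{(I)} We have $\rho(X)=1$ and $-K_X$ ample. There is nothing to prove.

\textbf{(II)} There is a fibration $X\to B$ over a curve, all of whose fibers are irreducible, with general fiber $\P^1$. For a fiber $\Phi$ of a ruling on a smooth surface, put $w(\Phi)=\sum(-A^2-3)$, summed over its distinct components $A$. A smooth fiber has $w=-3$. A blow-up contributes $-2$ for the new curve, and $+1$ for each of the at most two components through the center. So always $w\leq-3$. Suppose that a fiber of $X\to B$ contains $s\geq1$ singular points of $X$. Its preimage in $S$ consists of $s$ Wahl chains and one more curve. That curve is a $(-1)$-curve, since every reducible fiber contains one. By \eqref{sum} we get $w=s-2\geq-1$, a contradiction. So $X$ is smooth.

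\textbf{(III)} The divisor $K_X$ is nef. Then $X$ is smooth by Lemma \ref{nef}.
\end{proof}

\section{Smoothings with constant plurigenera} \label{s2}

Only case \textbf{(I)} remains. Let $X$ be any W-surface whose general fiber is a del Pezzo surface. Then $h^0(S,-K_S)\geq2$ by \eqref{anti}, and $\chi(\O_S)=1$, so $S$ is rational. It follows that
$$\rho(X)=\chi_{\rm top}(X)-2=\rho(X_t).$$
This applies in case \textbf{(I)}, because ampleness is an open condition, and there it gives $X_t\simeq\P^2$.

\begin{theorem}\label{plane}
A singular W-surface $X$ with general fiber $\P^2$ becomes a smooth W-surface after the blow-up of one section and finitely many W-flips.
\end{theorem}

We have just seen that such an $X$ is rational with $\rho(X)=1$, and we know that $K_X^2=9$. We need only one more fact about it.

\begin{lemma}\label{ruling}
For $X$ as in Theorem \ref{plane}, there is a ruling $S\to\P^1$ whose general fiber $F$ satisfies $\Delta\cdot F<1$.
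\end{lemma}

\begin{proof}
As $S$ is rational and is not $\P^2$, it has a birational morphism $\mu\colon S\to\F_d$. We take the induced ruling. Let $\sigma$ denote a section of $\F_d$ of self-intersection $-d$, and also its proper transform in $S$.

By \eqref{anti} we have $h^0(S,-K_S)\geq10$. Since $-K_S$ has degree $2$ on $F\simeq\P^1$, vanishing on three general fibers imposes at most $9$ conditions. Hence $-K_S\sim G+3F$ with $G$ effective, and
$$\mu_*G\sim2\sigma+(d-1)F .$$
An irreducible curve of class $a\sigma+bF$ on $\F_d$ has $b\geq0$. If it is horizontal and different from $\sigma$, then $b\geq ad\geq d$. So $\sigma$ is the only horizontal component of $G$. Every other horizontal curve $A\subset S$ thus has $K_S\cdot A\leq-3F\cdot A<0$, whereas $\pi$-exceptional curves have $K_S\cdot A\geq0$. Therefore $\Delta\cdot F$ is the coefficient of $\sigma$ in $\Delta$, which is less than $1$.
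\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
\textbf{The W-blow-up.} Take $F$ as in Lemma \ref{ruling}, and put $\delta=\Delta\cdot F\in[0,1)$ and $\Gamma=\pi(F)$. Then $K_X\cdot\Gamma=\delta-2$. Since $\rho(X)=1$ and $K_X^2=9$, we have $\Gamma^2=(2-\delta)^2/9$. Blow up a section of $\X\to\D$ through a general point of $\Gamma$. We obtain a W-surface $X^0$ with $\rho(X^0)=2$ and general fiber $\F_1$. Let $\E$ denote the exceptional divisor, as well as its later proper transforms. The proper transform $C_0\subset X^0$ of $\Gamma$ satisfies
$$K_{X^0}\cdot C_0=\delta-1<0,\qquad C_0^2=\frac{(2-\delta)^2}{9}-1<0,\qquad \E\cdot C_0=1 .$$
So $C_0$ is a Mori curve. Run the MMP starting with $C_0$. Write $X^0,X^1,\ldots,X^N$ for the successive W-surfaces and $C_i\subset X^i$ for the Mori curves used, where $X^N$ has no Mori curve.

\smallskip
\textbf{Every step is a W-flip.} We prove this by induction, together with the assertion that $\E\cdot C_i>0$. Suppose that the first $i$ steps are W-flips and that $\E\cdot C_i>0$.

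The general fiber is still $\F_1$, and $\E$ cuts out its only $(-1)$-curve. If $C_i$ defined a W-blow-down, the contracted divisor would thus be $\E$. Then $\E|_{X^i}$ would be a positive multiple of $C_i$, giving $\E\cdot C_i<0$. So $C_i$ defines a W-flip, and $\E\cdot C_i^+<0$ by \eqref{sign}.

Suppose that $i+1<N$. The curves $C_i^+$ and $C_{i+1}$ in $X^{i+1}$ are distinct, because the canonical class has opposite signs on them. Both have negative self-intersection and $\rho(X^{i+1})=2$, so they span the cone of curves. Hence an ample divisor satisfies $H\equiv aC_i^++bC_{i+1}$ with $a,b\geq0$. As $\E|_{X^{i+1}}$ is effective and nonzero, we have $\E\cdot H>0$. This forces $\E\cdot C_{i+1}>0$ and completes the induction.

\smallskip
Consequently $\rho(X^N)=2$. The W-surface $X^N$ has constant plurigenera, since its fibers are rational. By Proposition \ref{ends} it is smooth.
\end{proof}

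\begin{example}
For $X=\P(1,1,4)$ we have $S=\F_4$, $\Delta=\frac12\sigma$ and $\Gamma^2=\frac14$. Thus $K_{X^0}\cdot C_0=-\frac12$ and $C_0^2=-\frac34$. The curve $C_0$ contracts to a point $\frac13(1,1)$, and its flip is already smooth, with special fiber $\F_3$.
\end{example}

\begin{theorem}[Urz\'ua]\label{main}
Let $X$ be a W-surface, and suppose that a resolution $\widetilde X$ of $X$ satisfies $P_m(\widetilde X)=P_m(X_t)$ for $t\neq0$ and $m\gg0$. Then $X$ is obtained from a smooth W-surface by a finite sequence of anti-W-flips, W-blow-ups, and at most one W-blow-down.
\end{theorem}

\begin{proof}
Apply W-flips and W-blow-downs until no Mori curve is left. Plurigenera are birational invariants, so the resulting W-surface has constant plurigenera. By Proposition \ref{ends}, either it is smooth, or it is singular with general fiber $\P^2$. In the second case, Theorem \ref{plane} makes it smooth by one W-blow-up and further W-flips. Now read the whole sequence backwards.
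\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{main} holds for every W-surface whose special and general fibers are birational. \qed
\end{corollary}

\begin{remark}
Urz\'ua's auxiliary result on $\P^2$ \cite[Thm.3.1]{Urz16a} also identifies $X^N$ as $\F_3$, $\F_5$ or $\F_7$ and describes the limit of the $(-1)$-curve; see also \cite{UZ23}. That information enters neither the statement nor the proof of Theorem \ref{main}, and we do not reprove it.
\end{remark}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Cor95]{Cor95} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995), 223--254.

\bibitem[HP10]{HP10} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

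\bibitem[HTU17]{HTU17} P. Hacking, J. Tevelev, and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017), 279--345.

\bibitem[Ii70]{Ii70} S. Iitaka, \emph{Deformations of compact complex surfaces II}, J. Math. Soc. Japan 22 (1970), 247--261.

\bibitem[Kaw92]{Kaw92} Y. Kawamata, \emph{Moderate degenerations of algebraic surfaces}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 113--132.

\bibitem[KM92]{KM92} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

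\bibitem[Man91]{Man91} M. Manetti, \emph{Normal degenerations of the complex projective plane}, J. Reine Angew. Math. 419 (1991), 89--118.

\bibitem[Mor88]{Mor88} S. Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. 1 (1988), 117--253.

\bibitem[Urz16a]{Urz16a} G. Urz\'ua, \emph{$\Q$-Gorenstein smoothings of surfaces and degenerations of curves}, Rend. Semin. Mat. Univ. Padova 136 (2016), 111--136; arXiv:1311.4844.

\bibitem[Urz16b]{Urz16b} G. Urz\'ua, \emph{Identifying neighbors of stable surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1093--1122; arXiv:1310.4353.

\bibitem[UZ23]{UZ23} G. Urz\'ua and J. P. Z\'u\~niga, \emph{The birational geometry of Markov numbers}, arXiv:2310.17957.

\bibitem[UZ25]{UZ25} G. Urz\'ua and J. P. Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, arXiv:2504.19929.

\end{thebibliography}

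\end{document}
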